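\documentclass[11pt]{amsart}
\usepackage{amssymb,tikz,enumitem,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Incidences, tilings, and commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 51A20, Secondary 51C05, 05E14}
\keywords{Incidence theorem, tiled surface, local ring, commutator.}

\begin{document}

\begin{abstract}
We determine which incidence theorems follow from the master theorem of Fomin and Pylyavskyy, and how many tilings of each positive genus they require. The theorems that follow from finitely many tilings are exactly those valid over all commutative rings. No bounded number of tilings suffices, even for straightedge constructions in the plane. In particular, a theorem valid over all commutative rings need not be an instance of the master theorem. This answers a question of K\"uhne and Larson.
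\end{abstract}

\maketitle

\rightline{\emph{Geometry is the art of correct reasoning on incorrect figures.}}
\rightline{-- a saying recorded by G.~P\'olya \cite{polya}}

\section{Introduction}

Many theorems about points, lines, and planes can be proved on a surface. Each hypothesis becomes a multiplicative identity attached to a face, the factors cancel along the edges, and what remains is the conclusion. Arguments of this kind were developed by J.~Richter-Gebert~\cite{RG} and D.~G.~Glynn~\cite{glynn}, and then unified in the \emph{master theorem} of S.~Fomin and P.~Pylyavskyy \cite[Theorem~2.6]{FP}. To state it, tile a closed oriented surface by quadrilaterals, and label the vertices alternately by points and hyperplanes, with no point on an adjacent hyperplane. A tile labeled $A,\ell,B,m$ is \emph{coherent} if $A=B$, or $\ell=m$, or the line $(AB)$ meets $\ell\cap m$. The theorem says that a tiling cannot have exactly one incoherent tile.

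Fomin and Pylyavskyy suggested that every theorem of linear incidence geometry might be a special case of this one. Barali\'c et al.~\cite{baralic} found theorems that are unprovable in a restricted calculus of tilings. Pylyavskyy and Skopenkov~\cite{PS} observed that a theorem with a tiling proof must hold in every characteristic. K\"uhne and Larson~\cite{KL} showed that every instance of the master theorem is \emph{absolute}, that is, valid over all commutative rings, and they found a theorem that holds over all fields but is not absolute. They left open whether every absolute theorem is an instance.

We answer this question and find the exact reach of the method. Here is a simplified form of the result.

\begin{theorem}\label{th:intro}
\
\begin{enumerate}[label={\rm(\roman*)},leftmargin=.35in]
\item An incidence theorem, in any dimension, is absolute if and only if it can be derived from finitely many instances of the master theorem at every configuration satisfying its hypotheses. Tilings of the sphere and the torus suffice.
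\item For every $r$ there is an absolute theorem about a straightedge construction in the plane that can be derived using $r$ tilings of positive genus, but not fewer.
\end{enumerate}
In particular, not every absolute theorem is an instance of the master theorem.
\end{theorem}

A derivation may introduce auxiliary points and hyperplanes and use the axioms of incidence. It reads \emph{non}-incidences from a given configuration, which is how we formalize the genericity conventions of~\cite{FP}. The theorems in part~(ii) are classical: they express the symmetry of de~Casteljau's algorithm. Already the cubic case is not an instance of the master theorem, for any surface, any auxiliary constructions, and any ambient dimension.

Behind both parts is an exact criterion (Theorem~\ref{th:main}). Over a noncommutative local ring, the conclusion of an incidence theorem fails by some error term. Tilings of genera $g_1,\dots,g_r$, together with spherical ones, prove the theorem precisely when this error lies in an ideal $(1-w_1,\dots,1-w_r)$ in which $w_i$ is a product of $g_i$ commutators. To first order, the error is a differential $2$-form, and each tiling accounts for only one \emph{closed} $2$-form. This is the source of the lower bounds.

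We also treat the proof system of~\cite{PS}, which allows case distinctions. It proves exactly the theorems that hold over all fields (Theorem~\ref{th:cases}). This confirms the conjecture in \cite[Section~1.2]{PS} that, over~$\CC$, nothing is gained by replacing surfaces with simplicial complexes.

The link between genus and commutativity is known. Spherical theorems hold over skew fields \cite{glynn,PS}, and A.~Izosimov~\cite{izosimov} used holonomy to show that theorems of positive genus typically fail there. Section~\ref{sec:sound} is a quantitative form of this holonomy argument. For the converse we adapt the classical introduction of coordinates \cite{artin}, which W.~Klingenberg~\cite{klingenberg} extended to local rings. The fundamental group that we use is a nonabelian relative of the Tutte group of a projective space \cite{DW,kalhoff}.

We do not count spherical tilings. This makes the lower bounds stronger, but it means that we do not characterize the theorems that follow from one tiling without any spherical lemmas. Nor do we give an algorithm that computes the least number of tilings.

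Section~\ref{sec:main} states the criterion and deduces Theorem~\ref{th:intro}(i). Sections~\ref{sec:sound}--\ref{sec:converse} prove the criterion. Section~\ref{sec:many} proves Theorem~\ref{th:intro}(ii), and Section~\ref{sec:cases} deals with case distinctions.

\section{The main theorem}\label{sec:main}

Let $\PP$ be a projective space of dimension $d\ge2$ over an infinite field~$k$.

\begin{definition}
A \emph{diagram} consists of
\begin{itemize}[leftmargin=.25in]
\item a set of symbols, called \emph{points} and \emph{hyperplanes};
\item a \emph{value} of each symbol, which is a point $\bar P$ or a hyperplane $\bar h$ in $\PP$;
\item a set of \emph{recorded} incidences, each of which is satisfied by the values.
\end{itemize}
We write $P\in h$ only for recorded incidences. We say that $P$ is \emph{off} $h$ if $\bar P\notin\bar h$. Two points are \emph{apart} if their values differ. Points, or hyperplanes, are \emph{independent} if their values are linearly independent. Points are \emph{collinear} if they are recorded to lie on $d-1$ common independent hyperplanes.
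\end{definition}

The hypotheses of an incidence theorem, together with one configuration satisfying them, form a finite diagram. A subspace of intermediate dimension can be encoded by points that span it and hyperplanes that cut it out.

\begin{definition}
A \emph{tile} $(A,\ell,B,m)$ is a quadrilateral whose vertices carry these symbols in cyclic order, with $A$ and $B$ off both $\ell$ and~$m$. It is \emph{evident} if $A$ and $B$ are the same symbol, or $\ell$ and $m$ are the same symbol, or some point $N$ with $N\in\ell$ and $N\in m$ is collinear with $A$ and~$B$. A \emph{tiling} is a connected closed oriented surface obtained from finitely many tiles by gluing equally labeled sides in pairs. Labels may repeat.
\end{definition}

\begin{definition}\label{def:steps}
A \emph{derivation} is a finite sequence of steps of three kinds.
\begin{enumerate}[label=(S\arabic*),leftmargin=.45in]
\item \emph{Construction.} Given at most $d$ independent points, possibly none, add a hyperplane through them, with any value that contains their values. Dually, add a point on at most $d$ independent hyperplanes.
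\item \emph{Axiom of incidence.} Let $P_1,\dots,P_s$ be independent points and $h_1,\dots,h_t$ independent hyperplanes, with $s,t\ge1$, $s+t=d+1$, and $P_i\in h_j$ for all $i,j$. If $Q\in h_j$ for all $j$ and $P_i\in h$ for all~$i$, record $Q\in h$.
\item \emph{Master theorem.} Suppose that all tiles of a tiling are evident, except possibly a tile $(A,\ell,B,m)$ with $A$ and $B$ apart. If $N\in\ell$ is collinear with $A$ and $B$, record $N\in m$.
\end{enumerate}
\end{definition}

An \emph{instance} of the master theorem is a theorem with a derivation that uses (S3) at most once. This allows the auxiliary points, repeated labels, and redundant hypotheses of \cite[Section~3]{FP}. More generous conventions do not affect our counterexamples; see Remarks~\ref{rem:rules} and~\ref{rem:smooth}.

\begin{definition}
A \emph{local ring over $k$} is an associative unital ring $R$, not necessarily commutative, with a surjective homomorphism $R\to k$, $a\mapsto\bar a$, such that $a$ is a unit whenever $\bar a\ne0$. A \emph{lift} of a diagram to $R$ assigns a row vector in $R^{d+1}$ to each point and a column vector to each hyperplane. These vectors must reduce to homogeneous coordinates of the values, and the product $\pair Ph$ must vanish whenever $P\in h$.
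\end{definition}

A \emph{commutator} is an element $uvu^{-1}v^{-1}$ of a group. All ideals are two-sided.

\begin{theorem}\label{th:main}
Let $P$ be a point and $h$ a hyperplane of a finite diagram~$D$. Let $g_1,\dots,g_r$ be positive integers, where $r\ge0$. The following are equivalent:
\begin{enumerate}[label={\rm(\alph*)},leftmargin=.35in]
\item $P\in h$ has a derivation in which the genera of the non-spherical tilings form a sublist of $g_1,\dots,g_r$, in some order;
\item for every lift of $D$ to a local ring $R$, there are $w_1,\dots,w_r\in R^*$ such that $w_i$ is a product of $g_i$ commutators and
\[
\pair Ph\in(1-w_1,\dots,1-w_r).
\]
\end{enumerate}
Moreover, there is one lift, to a ring $R_D$, that depends only on $D$ and for which it suffices to check~{\rm(b)}.
\end{theorem}

\subsection*{Completeness}

\begin{corollary}\label{cor:complete}
For a finite diagram, the following are equivalent:
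\begin{enumerate}[label={\rm(\roman*)},leftmargin=.4in]
\item $P\in h$ has a derivation;
\item $P\in h$ has a derivation that uses only spheres and tori;
\item $\pair Ph=0$ in every lift to a commutative local ring.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (ii) implies (i), and (i) implies (iii) by Theorem~\ref{th:main}. Assume (iii). Let $I\subset R_D$ be the ideal generated by all $1-w$ with $w$ a commutator. It lies in the kernel of $R_D\to k$. Every element of $R_D$ is a sum of two units, so $R_D/I$ is commutative, and hence $\pair Ph\in I$. Only finitely many generators of $I$ are involved. Now apply Theorem~\ref{th:main} with all $g_i=1$.
\end{proof}

An incidence theorem asserts that a finite list of incidences and non-incidences implies one more incidence. Following~\cite{KL}, we call it \emph{absolute} if it holds for unimodular vectors and covectors over every commutative ring. Here an incidence is a zero pairing, and a non-incidence is an invertible pairing.

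\begin{proof}[Proof of Theorem~\ref{th:intro}{\rm(i)}]
A commutative ring $A$ embeds into the product of the local rings $A[s]_{\mathfrak pA[s]}$ over all primes $\mathfrak p\subset A$, and these have infinite residue fields. So a theorem is absolute if and only if Corollary~\ref{cor:complete}(iii) holds for every configuration, over every infinite field, that satisfies the hypotheses.
\end{proof}

In the generic setting of~\cite{FP}, we obtain the following.

\begin{corollary}
Let $k=\RR$ or $\CC$. Suppose that the hypotheses of an incidence theorem define a smooth scheme near a given configuration, as they do for every construction by steps {\rm(S1)}. If the conclusion holds for all nearby configurations, then it has a derivation.
\end{corollary}

\begin{proof}
Let $Y$ be the scheme over $\QQ$ defined by the hypotheses, and let $y$ be the given configuration. By smoothness, the $k$-points near $y$ are Zariski dense in a neighborhood of $y$ in $Y_k$. So $\pair Ph$ vanishes in the local ring of $Y_k$ at $y$, and by faithful flatness in the local ring of~$Y$. Every commutative lift factors through the latter ring. Apply Corollary~\ref{cor:complete}.
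\end{proof}

\section{From tilings to commutators}\label{sec:sound}

A square matrix over a local ring is invertible if its reduction is. Hence, in a lift, the row vectors annihilated by $t$ independent hyperplanes form a free module of rank $d+1-t$. Any $d+1-t$ independent points on these hyperplanes form a basis of it, and it reduces onto the corresponding subspace of $k^{d+1}$. The dual statements hold as well. Consequently, a lift extends along a step (S1), and it remains a lift after a step (S2).

In a lift, each tile has a \emph{holonomy}
\[
(A,B;\ell,m)=\pair A\ell\pair B\ell^{-1}\pair Bm\pair Am^{-1}\in R^*.
\]
This is the noncommutative form of the mixed cross-ratio of~\cite{FP}; cf.~\cite{izosimov}.

\begin{lemma}\label{lem:holonomy}
If $N\in\ell$ is collinear with $A$ and $B$, then
\[
(A,B;\ell,m)=1+z\pair Nm\pair Am^{-1}
\]
for some $z\in R$, which is a unit if $A$ and $B$ are apart. Every evident tile has holonomy~$1$.
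\end{lemma}

\begin{proof}
Since $A$ is off $\ell$, the points $A$ and $N$ are independent. So the vectors satisfy $B=\alpha A+\nu N$, and $\nu$ is a unit if $A$ and $B$ are apart. We have $\pair B\ell=\alpha\pair A\ell$, so $\alpha$ is a unit, and $\pair Bm=\alpha\pair Am+\nu\pair Nm$. This gives the formula with $z=\alpha^{-1}\nu$. The last claim follows, the cases $A=B$ and $\ell=m$ being immediate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, {\rm(a)$\Rightarrow$(b)}]
We follow the derivation, maintaining an ideal $J$ in the kernel of $R\to k$ and a lift of the current diagram to $R/J$. Initially $J=0$. Steps (S1) and (S2) require no change of~$J$.

Consider a step (S3) on a surface of genus $g$, with exceptional tile $\tau=(A,\ell,B,m)$. Give each edge, directed from its point to its hyperplane, the pairing of its labels. Give the opposite edge the inverse. By Lemma~\ref{lem:holonomy}, the product around every tile other than $\tau$ is~$1$. We get a homomorphism to $(R/J)^*$ from the fundamental group of the surface with the interior of $\tau$ removed. In that group, the boundary of $\tau$ is a product of $g$ commutators. Units lift from $R/J$ to $R$, so $(A,B;\ell,m)$ is the image of a product $w$ of $g$ commutators in~$R^*$.

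Since $k$ is commutative, $\bar w=1$. Add $1-w$ to $J$; if $g=0$, this changes nothing. By Lemma~\ref{lem:holonomy}, $\pair Nm=0$ in the new quotient. At the end of the derivation, $\pair Ph\in J$.
\end{proof}

\begin{remark}\label{rem:rules}
About the steps other than tilings of positive genus, this proof uses only that they are valid over all local rings. So Theorem~\ref{th:main} is unchanged if we add to Definition~\ref{def:steps} any rule with this property. The same goes for any other way, valid over all local rings, of checking that a tile has holonomy~$1$ or of drawing a conclusion from that fact.
\end{remark}

\section{From commutators to tilings}\label{sec:converse}

We construct the ring $R_D$ from the incidences that can be derived using spherical tilings.

\subsection*{Saturation}

Starting from $D$, perform all possible steps (S1), (S2), and spherical steps (S3), and repeat this countably many times. The union $\Pi$ is the \emph{saturation} of~$D$. Each incidence in $\Pi$ has a derivation that uses only spheres.

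In $\Pi$, we identify points that lie on the same hyperplanes, and dually. By (S1), identified symbols have the same value. A step described in terms of equivalence classes becomes a legitimate step once we pick a representative of each class.

By (S1), any $s\le d$ independent points lie on $t=d+1-s$ independent hyperplanes, and dually. By (S2), a point lies on these $t$ hyperplanes if and only if it lies on every hyperplane through the $s$ points. We call the set of such points a \emph{flat} of dimension $s-1$. Thus a flat is spanned by any $s$ independent points in it, and is cut out by any $t$ independent hyperplanes containing it. A flat of dimension $0$ is a single point.

Each flat has a value, a subspace of $\PP$. By (S1), every point of that subspace is the value of a point of the flat. We use the word ``off'' for flats as we do for hyperplanes. It follows that joins and intersections behave as usual when the values are in general position. For example, two points that are apart span a unique line. A line with a point off a hyperplane meets that hyperplane in exactly one point. A flat $W$ of codimension $2$ and a point $Q$ off $W$ span a unique hyperplane $W\vee Q$.

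\subsection*{The tile complex}

Let $X$ be the following $2$-dimensional complex. Its vertices are the points and hyperplanes of~$\Pi$. A point is joined by an edge to every hyperplane that it is off. A $2$-cell is attached along each evident tile. We write $[v_0v_1\cdots v_n]$ for the homotopy class of an edge path with fixed ends.

The next statement is a version of van Kampen's lemma.

\begin{lemma}\label{lem:fill}
Suppose that the boundary of a tile $\tau=(A,\ell,B,m)$ is a product of $g\ge0$ commutators in $\pi_1(X,A)$. Then $\tau$ can be completed by evident tiles to a tiling of genus~$g$.
\end{lemma}

\begin{proof}
Homotopic closed edge paths at $A$ are related by moves of two kinds and their inverses: inserting a backtrack $uvu$, and replacing one side of an evident tile by the other three. Keep all paths nonempty by appending a fixed backtrack. Then the first move is a special case of the second, because a tile with two equal labels is evident.

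Start with the disk $\tau$. Realize each move by gluing an evident tile to the current disk, along one side or along three consecutive sides. We arrive at a disk whose boundary reads $\prod_{i=1}^ga_ib_ia_i^{-1}b_i^{-1}$, where $a_i$ and $b_i$ are nonempty closed paths. (For $g=0$, it reads $A\ell A$.) Glue the boundary to itself according to this word.
\end{proof}

\begin{lemma}\label{lem:homotopy}
For a tile $(A,\ell,B,m)$, we have $[A\ell B]=[AmB]$ in each of these cases:
\begin{enumerate}[label={\rm(\roman*)},leftmargin=.35in]
\item $A$ and $B$ lie on a line that meets $\ell$ and $m$ in the same point;
\item $A$ and $B$ lie on a hyperplane $h$, and $h,\ell,m$ contain a common flat $W$ of codimension~$2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i) the tile is evident. In case (ii), $h$ and $\ell$ are independent, so they cut out~$W$. If $A$ and $B$ are apart, the line $(AB)$ meets $\ell$ in a point of $W\subset m$, and (i) applies. Otherwise choose $C\in h$ off $\ell$ and $m$ and apart from $A$ and~$B$. Then
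$[A\ell B]=[A\ell C][C\ell B]=[AmC][CmB]=[AmB]$.
\end{proof}

\subsection*{Parallel projections}

Since $D$ is finite and $k$ is infinite, we can choose in $\Pi$ a hyperplane $\omega$ and independent points $E_1,\dots,E_d\in\omega$ so that all points of $D$ are off $\omega$, and all $E_i$ are off all hyperplanes of~$D$. Points off $\omega$ are called \emph{finite}. An \emph{affine line} is the set $c$ of finite points on a line, provided that this set is nonempty. The line meets $\omega$ in a point~$c^\infty$.

For points $P,Q\in c$ that are apart, put
\[
\lambda(P,Q)=[\omega\,Q\,\ell\,c^\infty],
\]
where $\ell$ is a hyperplane through $P$ such that $c^\infty$ is off~$\ell$. By Lemma~\ref{lem:homotopy}(i), the choice of $\ell$ does not matter. One should think of $\lambda(P,Q)$ as the length of the segment~$PQ$.

\begin{lemma}\label{lem:separate}
Let $P,Q,Q'\in c$, with $Q$ and $Q'$ apart from $P$. Suppose that $\lambda(P,Q)\lambda(P,Q')^{-1}$ is a product of $g$ commutators in $\pi_1(X,\omega)$. Then there is a step {\rm(S3)} in $\Pi$, of genus $g$, after which saturation identifies $Q$ with $Q'$. In particular, $\lambda(P,Q)=\lambda(P,Q')$ implies $Q=Q'$ in~$\Pi$.
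\end{lemma}

\begin{proof}
Take $\ell$ as above, and put $W=\ell\cap\omega$ and $h=W\vee Q'$. Choose a finite point $S\in h$ apart from $Q$. It is off $\ell$, because $\bar h\cap\bar\ell=\bar W\subset\bar\omega$. By Lemma~\ref{lem:homotopy}(ii),
\[
\lambda(P,Q)\lambda(P,Q')^{-1}=[\omega\,Q\,\ell\,Q'\,\omega]=[\omega\,Q\,\ell\,S\,\omega].
\]
By Lemma~\ref{lem:fill}, a step (S3) of genus $g$ applies to the tile $(Q,\ell,S,\omega)$. It records $N\in\omega$ for the point $N=(QS)\cap\ell$. After saturating, we have $N\in W\subset h$, and so $Q\in(NS)\subset h$. But $c$ meets $h$ only in~$Q'$.
\end{proof}

A \emph{direction} is a flat $W\subset\omega$ of codimension $2$ in the whole space. If $c^\infty$ is off $W$, then \emph{projection along $W$} sends a finite point $P$ to $(W\vee P)\cap c$. On values, this is an ordinary parallel projection. If $c^\infty$ and $c'^\infty$ are both off $W$, we obtain a bijection $c\to c'$, $P\mapsto P'$, which preserves the relation of being apart.

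Put $\ell=W\vee P$. Lemma~\ref{lem:homotopy}(ii), applied to the hyperplane $W\vee Q$, gives $[\omega Q'\ell]=[\omega Q\ell]$. Therefore
\begin{equation}\label{eq:multiplier}
\lambda(P',Q')=\lambda(P,Q)\,[c^\infty\,\ell\,c'^\infty].
\end{equation}
By the same lemma, applied to $\omega$, the last factor depends only on $W$, $c^\infty$, and $c'^\infty$. It is trivial if $c^\infty=c'^\infty$.

Choose a finite point $O$, and let $c_i$ be the affine line through $O$ with $c_i^\infty=E_i$. Put $L=c_1$ and $0=O$, and choose a point $1\in L$ apart from~$0$. Let $G$ be the group of permutations of $L$ that are compositions of projections between affine lines. We let $G$ act on the right. By \eqref{eq:multiplier}, there is a homomorphism $\mu\colon G\to\pi_1(X,E_1)$ with
\begin{equation}\label{eq:mu}
\lambda(af,bf)=\lambda(a,b)\,\mu(f)\qquad\text{for $f\in G$ and $a,b\in L$ apart.}
\end{equation}
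Let $T$ be its kernel, and let $U\subset G$ be the stabilizer of~$0$.

\begin{lemma}\label{lem:free}
The group $T$ acts freely on $L$. The group $U$ acts freely on the points apart from~$0$, and $\mu$ is injective on~$U$.
\end{lemma}

\begin{proof}
Suppose that $f\in T$ fixes $a$. By \eqref{eq:mu} and Lemma~\ref{lem:separate}, it fixes every point apart from~$a$. Let $b$ be such a point. Then $f$ also fixes every point apart from $b$, so $f$ is the identity. In particular, $U\cap T$ is trivial. An element of $U$ fixing a point apart from $0$ lies in $T$, by~\eqref{eq:mu}.
\end{proof}

\subsection*{The coordinate ring}

Let $W_i$ be the direction spanned by the $E_j$ with $j\ne i$. Choose a direction $W_0$ with all $E_i$ off it. Write $\xi_W$ for the projection onto $L$ along $W$, and put $\xi=\xi_{W_0}$.

Define the coordinate $x_i\in L$ of a finite point by projecting the point onto $c_i$ along $W_i$ and then applying~$\xi$. The finite points correspond bijectively to $L^d$, because $d$ independent hyperplanes meet in one point. Fixing all coordinates but $x_i$ gives an affine line $c$ with $c^\infty=E_i$. Applying \eqref{eq:multiplier} to the projections $L\to c_i\to c\to L$ along $W_0$, $W_i$, and $W$, we get:
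\begin{itemize}[leftmargin=.35in]
\item[$(*)$] If all $E_j$ are off $W$, then on any such line the map $x_i\mapsto\xi_W$ belongs to~$G$. Its image under $\mu$ depends only on $i$ and $W$, and is trivial for $W=W_0$.
\end{itemize}

\begin{proposition}\label{pr:ring}
The set $L$ has the structure of a local ring over $k$ whose group of units is~$U$. If all $E_i$ are off a hyperplane, then the finite points on it are the solutions of an equation $x_1u_1+\dots+x_du_d=b$.
\end{proposition}

\begin{proof}
\emph{Addition.} Define $a+b=\xi(a,b,0,\dots,0)$, so that $a+0=0+a=a$. By $(*)$, the map $\tau_b\colon a\mapsto a+b$ lies in $T$. It sends $0$ to $b$, so $T$ acts simply transitively by Lemma~\ref{lem:free}. Again by $(*)$, the map $b\mapsto a+b$ lies in $T$. It sends $0$ to $a$, so it equals $\tau_a$. Hence $a+b=b+a$ and $\tau_a\tau_b=\tau_{a+b}$, so $(L,+)$ is an abelian group.

Since $T$ is normal, $u^{-1}\tau_bu=\tau_{bu}$ for $u\in U$. Thus $U$ acts by automorphisms of $(L,+)$. Every $f\in G$ has the form $a\mapsto au+b$, where $u\in U$ is determined by~$\mu(f)$.

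Identify the values of the points of $L$ with $k$, so that $0$ and $1$ have their usual meaning. Then $\overline{a+b}=\bar a+\bar b$, and each $u\in U$ acts on values as multiplication by a scalar $\bar u\ne0$.

\emph{Sums of units.} Let $b\in L$ be apart from $0$, and let $c$ be the affine line through $O$ and $(1,b,0,\dots,0)$. The coordinates $x_3,\dots,x_d$ vanish on $c$, and $c^\infty$ is off $W_1$ and $W_2$. So $c$ consists of the points $(a,au,0,\dots,0)$, for some $u\in U$ with $1u=b$. In particular, $U$ acts simply transitively on the points apart from $0$, and every $u\in U$ arises in this way.

On $c$ we have $\xi=a+au$. If $\bar u\ne-1$, then $c^\infty$ is off $W_0$, so the endomorphism $\mathrm{id}+u$ lies in~$U$. If $b=-1$, then $\xi$ vanishes at two points of $c$ that are apart, hence on all of $c$, and $u=-\mathrm{id}$. Writing $u+v=(\mathrm{id}+vu^{-1})u$, we conclude that
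\begin{equation}\label{eq:sum}
-\mathrm{id}\in U,\qquad\text{and}\qquad u+v\in U\ \text{ whenever $u,v\in U$ and $\bar u+\bar v\ne0$.}
\end{equation}

\emph{The ring.} Let $R\subset\operatorname{End}(L,+)$ be the set of finite sums of elements of $U$. It is a ring, and its action on values defines a surjection $R\to k$. Given $z=u_1+\dots+u_n\in R$, choose $v\in U$ so that all the partial sums $\bar v+\bar u_1+\dots+\bar u_j$ are nonzero. By \eqref{eq:sum}, $u=v+z$ lies in~$U$. If $\bar z\ne0$, then $z=u-v\in U$, again by \eqref{eq:sum}. So $R$ is a local ring over $k$ with $R^*=U$.

If $1z=0$, then $1u=1v$, so $u=v$ and $z=0$. Also, every point of $L$ is a sum of two points apart from~$0$. Hence $z\mapsto1z$ is a bijection $R\to L$. Under this bijection, the action of $U$ is right multiplication.

\emph{Equations.} If all $E_i$ are off $h$, then the finite points of $h$ form a fiber of $\xi_W$, where $W=h\cap\omega$. By $(*)$, when only $x_i$ varies, $\xi_W$ equals $x_iu_i$ plus a constant, and $u_i\in U$ does not depend on the other coordinates. Since $\xi_W(O)=0$, we get $\xi_W=\sum x_iu_i$.
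\end{proof}

Denote this ring by $R_D$. Assign the row $(x_1,\dots,x_d,1)$ to each point of $D$, and the column $(u_1,\dots,u_d,-b)^{\mathsf T}$ to each hyperplane. The reductions are homogeneous coordinates of the values in some basis of $k^{d+1}$. After a change of basis, we obtain a lift of $D$ in which
\begin{equation}\label{eq:exact}
\pair Ph=0\quad\Longleftrightarrow\quad P\in h\ \text{ in }\Pi.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main}, {\rm(b)$\Rightarrow$(a)}]
Assume (b) for this lift. By \eqref{eq:mu}, we have $\lambda(0,1w_i)=\lambda(0,1)\mu(w_i)$, and $\mu(w_i)$ is a product of $g_i$ commutators. Lemma~\ref{lem:separate} provides a step (S3) of genus $g_i$ that leads to the identification of $1w_i$ with~$1$. Perform these $r$ steps in $\Pi$, and let $\Pi'$ be the saturation of the result.

Apply Proposition~\ref{pr:ring} to $\Pi'$, with the same $\omega$, $E_i$, $O$, $W_0$, and $1$, to get a ring $R'$. The natural map $\Pi\to\Pi'$ preserves values and incidences, so it commutes with all projections. The induced map $R_D\to R'$ therefore respects addition and multiplication by units, which makes it a ring homomorphism. It carries the vectors assigned to the symbols of $D$ in $\Pi$ to those assigned in $\Pi'$.

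This homomorphism sends each $w_i$ to $1$, so it sends $\pair Ph$ to~$0$. By \eqref{eq:exact} for $\Pi'$, we have $P\in h$ in~$\Pi'$. This incidence depends on finitely many steps, and the only non-spherical tilings among them are some of the $r$ chosen above.
\end{proof}

\section{Theorems that require many tilings}\label{sec:many}

\subsection*{De Casteljau's construction}

Let $V$ and $H$ be distinct points in the plane. Let $p,q,v_1,\dots,v_n$ be lines through $V$, with $p\ne q$, and let $h_0,\dots,h_n$ be lines through $H$. Assume that none of these lines is $(VH)$.

A line $v$ through $V$ transforms the list $(h_j)$ into a list $(h'_j)$ that is shorter by one. Namely, $h'_j$ joins $H$ to the point where $v$ meets the line through $p\cap h_j$ and $q\cap h_{j+1}$; see Figure~\ref{fig:step}. Using $v_1,\dots,v_n$ in turn leaves a single line~$h$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=.9]
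\draw (0,-.3)--(0,2.3) node[above]{$p$};
\draw (1.5,-.3)--(1.5,2.3) node[above]{$v$};
\draw (4,-.3)--(4,2.3) node[above]{$q$};
\draw (-.7,0)--(4.7,0) node[right]{$h_j$};
\draw (-.7,2)--(4.7,2) node[right]{$h_{j+1}$};
\draw[dashed] (-.7,.75)--(4.7,.75) node[right]{$h_j'$};
\draw[thick] (0,0)--(4,2);
\fill (0,0) circle(2pt) (4,2) circle(2pt) (1.5,.75) circle(2pt);
\end{tikzpicture}
\caption{One step of the construction, with $V$ and $H$ at infinity.}\label{fig:step}
\end{figure}

Given a permutation $\sigma$, run the construction again in the order $v_{\sigma(1)},\dots,v_{\sigma(n)}$, and let $P$ be the point obtained on the last of these lines. Let $D_\sigma$ be a diagram that records both runs. The following is the symmetry of de~Casteljau's polar forms, or blossoms~\cite{ramshaw}.

\begin{proposition}\label{pr:blossom}
The point $P$ lies on $h$. This incidence theorem is absolute.
\end{proposition}

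\begin{proof}
In any lift of $D_\sigma$, commutative or not, we can choose coordinates $(x,y,1)$ in which $V=(0,1,0)$ and $H=(1,0,0)$, and the lines $p,q,v_i,h_j$ are
\[
x=0,\qquad x=1,\qquad x=t_i,\qquad y=b_j.
\]
The line through $(0,b_j)$ and $(1,b_{j+1})$ is $y=b_j+x(b_{j+1}-b_j)$. So $v_i$ acts on the sequence $(b_j)$ as $1+t_i\Delta$, where $\Delta$ is the difference operator. Put $c_j=\Delta^jb_0$. The height of $P$ is
\begin{equation}\label{eq:F}
F_\sigma=(1+t_{\sigma(n)}\Delta)\cdots(1+t_{\sigma(1)}\Delta)\,b_0=\sum_{I\subset\{1,\dots,n\}}t_I^\sigma\,c_{|I|},
\end{equation}
where $t_I^\sigma$ is the product of the $t_i$ with $i\in I$, in the reverse of their order of use. Up to units, $\pair Ph=F_\sigma-F_{\mathrm{id}}$. This vanishes if the ring is commutative.
\end{proof}

An \emph{inversion} of $\sigma$ is a pair $i<j$ such that $v_j$ is used before~$v_i$. The next result contains Theorem~\ref{th:intro}(ii).

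\begin{theorem}\label{th:many}
Consider derivations of $P\in h$ from $D_\sigma$, for any values of the given points and lines.
\begin{enumerate}[label={\rm(\roman*)},leftmargin=.4in]
\item If $n=3$ and $\sigma$ reverses the order, then every derivation uses at least two tilings of positive genus.
\item If $\sigma$ has $\rho$ pairwise disjoint inversions, then every derivation uses at least $\rho$ tilings of positive genus.
\item If $n=2\rho$ and $\sigma=(1\,2)(3\,4)\cdots(2\rho-1\ 2\rho)$, then $\rho$ tori, together with spheres, suffice.
\end{enumerate}
The lower bounds remain valid if the plane is placed in a space of higher dimension.
\end{theorem}

For the order-reversing permutation, part (ii) gives the bound $\lfloor n/2\rfloor$. In this case the intermediate heights are distinct polynomials in the $t_i$ and $b_j$. So for generic values the points and lines of the diagram are all distinct, apart from the first round of joins, which the two runs share.

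\subsection*{A first-order noncommutative lift}

Take the polynomial ring over $\ZZ$ in the variables $t_1,\dots,t_n$, $c_0,\dots,c_n$, and $s_a$ for $a\in k$. Map it onto $k$ by sending $t_i$ and $c_j$ to their values in the diagram and $s_a$ to~$a$. Let $\Lambda$ be its localization at the kernel. The fraction field $K$ of $\Lambda$ has characteristic~$0$. Let $\Omega^2$ be the free $\Lambda$-module of differential $2$-forms, and define a product on $R=\Lambda\oplus\Omega^2$ by
\[
(a,\alpha)(b,\beta)=(ab,\ a\beta+b\alpha+da\wedge db).
\]
This is the standard first-order noncommutative thickening; cf.~\cite{CQ,kapranov}. The Leibniz rule shows that the product is associative. The ideal $\Omega^2$ is central and has square zero, so $R$ is a local ring over~$k$. We will use two formulas. First,
\begin{equation}\label{eq:product}
(a_1,0)\cdots(a_s,0)=\Bigl(\prod_l a_l,\ \sum_{i<j}\Bigl(\prod_{l\ne i,j}a_l\Bigr)da_i\wedge da_j\Bigr).
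\end{equation}
Second, for units $u=(a,\alpha)$ and $v=(b,\beta)$,
\begin{equation}\label{eq:commutator}
uvu^{-1}v^{-1}=1+(uv-vu)u^{-1}v^{-1}=\Bigl(1,\ 2\,\frac{da}a\wedge\frac{db}b\Bigr).
\end{equation}

Let $f\in\Lambda$ be the polynomial \eqref{eq:F} in commuting variables. Put $f_i=\partial f/\partial t_i$ and $f_{ij}=\partial^2f/\partial t_i\partial t_j$, and define
\[
\theta=\sum_{\text{inversions }i<j}f_{ij}\,dt_i\wedge dt_j .
\]

\begin{lemma}\label{lem:forms}
If $P\in h$ has a derivation with $r$ tilings of positive genus, then $\theta=z_1\eta_1+\dots+z_r\eta_r$, where $z_a\in K$ and the $\eta_a$ are closed $2$-forms.
\end{lemma}

\begin{proof}
Lift $D_\sigma$ to $R$ by carrying out the construction with the parameters $(t_i,0)$ and $(c_j,0)$. In higher dimension, pad the vectors with zeros and cut out the plane by coordinate hyperplanes. The monomials of $F_\sigma$ and $F_{\mathrm{id}}$ differ only in the order of the inverted pairs. Hence \eqref{eq:product} gives $F_\sigma-F_{\mathrm{id}}=(0,2\theta)$. By \eqref{eq:commutator}, every product of commutators has the form $(1,\eta)$ with $d\eta=0$. The ideal generated by $(0,\eta)$ is $0\oplus\Lambda\eta$. Now apply the implication (a)$\Rightarrow$(b) of Theorem~\ref{th:main}.
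\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:many}]
(i) Here $f_{12}=c_2+c_3t_3$ and $f_{13}=c_2+c_3t_2$, so $\theta\ne0$. If $r\le1$, then by Lemma~\ref{lem:forms} the form $z\theta$ is closed for some $z\in K^*$. The coefficient of $dc_2\wedge dt_i\wedge dt_j$ in $d(z\theta)$ is $\partial(zf_{ij})/\partial c_2$. So $zf_{12}$ and $zf_{13}$ do not depend on $c_2$. But their ratio does, a contradiction.

(ii) The \emph{slice rank} of an alternating $3$-form is the least codimension of a subspace on which the form vanishes; cf.~\cite{ST}. Over an algebraically closed field, the forms of slice rank at most $r$ make up a Zariski closed set defined over $\QQ$, because the Grassmannian is projective.

Lemma~\ref{lem:forms} gives $d\theta=\sum_{a=1}^r dz_a\wedge\eta_a$. Restrict this equation to the span of the vectors $\partial/\partial t_i$ and $\partial/\partial c_j$. We see that $d\theta$ has slice rank at most $r$ over~$K$. Its coefficients are integer polynomials in the independent variables $t_i,c_j$. So the same bound holds at all complex values of these variables.

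Set all $c_j=0$ and take distinct $t_i\in\CC$. The polynomials $f_i$ and $f_{ij}$ are linear and homogeneous in the $c_j$. They satisfy $f_i-f_j=(t_j-t_i)f_{ij}$, because $f$ is symmetric and affine in each $t_i$. Hence at our point
\begin{equation}\label{eq:Phi}
d\theta=\sum_{\text{inversions }i<j}\frac{(\gamma_i-\gamma_j)\wedge dt_i\wedge dt_j}{t_j-t_i},
\qquad\text{where}\quad\gamma_i=\sum_l\frac{\partial f_i}{\partial c_l}\,dc_l .
\end{equation}
The coefficients of $\gamma_i$ are those of the polynomial $\prod_{j\ne i}(1+t_jx)$ in $x$. These $n$ polynomials are linearly independent, so $\gamma_1,\dots,\gamma_n,dt_1,\dots,dt_n$ are independent covectors. Slice rank is invariant under a change of basis, so we may regard these covectors as fixed while the numbers $t_i$ vary.

Put $t_j-t_i=\varepsilon$ for the $\rho$ disjoint inversions, and keep all other differences bounded away from zero. Multiply \eqref{eq:Phi} by $\varepsilon$ and let $\varepsilon\to0$. The limit has slice rank at most $r$. After restricting to a subspace, it becomes the form
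\[
\sum_{a=1}^\rho e_{3a-2}\wedge e_{3a-1}\wedge e_{3a}\qquad\text{on }\CC^{3\rho},
\]
where the $e_i$ are the coordinates.

This form is preserved by the torus of diagonal matrices whose entries have product $1$ in each triple. The subspaces of a given dimension on which it vanishes form a projective variety. If this variety is nonempty, then the torus has a fixed point on it, by Borel's theorem. The $3\rho$ weights are distinct, so a fixed point is a coordinate subspace. That subspace must omit a basis vector from each triple. Hence $r\ge\rho$.

(iii) In any lift, \eqref{eq:F} shows that $\pair Ph$ lies in the ideal generated by the $\rho$ elements $t_{2a-1}t_{2a}-t_{2a}t_{2a-1}$. These elements do not change if we replace a non-unit $t_i$ by the unit $t_i-1$. For units, $uv-vu$ generates the same ideal as $1-uvu^{-1}v^{-1}$. Apply Theorem~\ref{th:main}.
\end{proof}

\begin{remark}\label{rem:smooth}
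The lower bounds survive if we allow auxiliary points that a straightedge cannot construct. Suppose that new symbols are added subject to incidence equations whose Jacobian matrix, taken with respect to the new coordinates, has independent rows. These equations define a $\Lambda$-scheme that is smooth at the given solution. Replace $\Lambda$ by its local ring there, which is a normal domain containing~$\Lambda$. The equations for the $\Omega^2$-components of the new coordinates are linear, with the Jacobian as their matrix, so they can be solved. Thus the lift extends. The variables $t_i,c_j$ remain algebraically independent, and the proof applies as before.
\end{remark}

\section{Proofs with case distinctions}\label{sec:cases}

By Corollary~\ref{cor:complete}, derivations do not reach the non-absolute theorem of~\cite{KL} at the configurations where it fails infinitesimally. The proof system of \cite[Section~2]{PS} does reach it, as we now show.

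In that system, a planar incidence theorem is a matrix whose rows are points and whose columns are lines. The entries are $1$ (incident), $-1$ (not incident), and $0$ (unspecified). The conclusion is the incidence in position $(1,1)$.

A \emph{surface-tiling proof} begins with auxiliary constructions. Each of them appends a row or a column that either has two $1$'s and zeros elsewhere, or consists of $-1$'s. The proof then replaces the zeros by $\pm1$ in all possible ways, and \emph{refutes} every resulting matrix that has $-1$ in position $(1,1)$. There are two kinds of refutations:
\begin{itemize}[leftmargin=.25in]
\item a submatrix equal to $\left(\begin{smallmatrix}-1&1&*\\1&1&1\\1&1&-1\end{smallmatrix}\right)$, up to the order of rows and columns;
\item a triangulated closed orientable surface, labeled by rows and columns, such that the matrix contains all the hypotheses of the associated Menelaus theorem but marks its conclusion with~$-1$.
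\end{itemize}
We use two results of~\cite{PS}. First, a theorem with a surface-tiling proof holds over every field. Second, the Pappus theorem, without genericity assumptions, has such a proof \cite[Example~2.13]{PS}.

\begin{theorem}\label{th:cases}
A planar incidence theorem has a surface-tiling proof if and only if it holds over every field.
\end{theorem}

\begin{proof}
Suppose that a theorem has no such proof. Choose an infinite sequence of auxiliary constructions in which every pair of rows eventually receives a column with $1$'s in both, and dually. Let it also append infinitely many rows and columns of $-1$'s. At each stage, some completion by $\pm1$ has $-1$ in position $(1,1)$ and no refutation. This property passes to the earlier stages. By K\"onig's lemma, there is an infinite completion $M$ with $M_{11}=-1$ and no refutation.

Identify equal rows of $M$, and equal columns. In the resulting incidence structure $\Gamma$, any two points lie on a line and any two lines meet. Two distinct points cannot lie on two distinct lines: a row separating the lines and a column separating the points would complete the forbidden submatrix. Finitely many lines never contain all points, and dually. So $\Gamma$ is an infinite projective plane.

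Every theorem with a surface-tiling proof holds in~$\Gamma$. Indeed, take a counterexample in $\Gamma$ and carry out the auxiliary constructions on it. The resulting incidence matrix has a refutation. It consists of rows and columns of $M$, possibly repeated. The forbidden submatrix has distinct rows and distinct columns, and the labels on a surface are allowed to repeat. So $M$ has a refutation, which is a contradiction.

In particular, the Pappus theorem holds in $\Gamma$. By the theorems of Hessenberg and Hilbert \cite{hessenberg,artin}, $\Gamma$ is the projective plane over a field. The initial rows and columns of $M$ give a counterexample to the original theorem over this field.
\end{proof}

Pylyavskyy and Skopenkov also consider proofs in which the surface is replaced by a grope or, most generally, by a finite simplicial complex of dimension~$2$. Over a field $\mathbb F$, the complex must have the following property: every $\mathbb F^*$-valued $1$-cochain that is closed on all faces other than the face of the conclusion is closed on that face too. They show that such proofs are valid over $\mathbb F$ when it is infinite. They conjecture the next statement in \cite[Section~1.2]{PS}.

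\begin{corollary}
Over $\CC$, the theorems provable by surfaces, by gropes, and by simplicial complexes are the same.
\end{corollary}

\begin{proof}
The three classes are nested, so it suffices to consider a proof by simplicial complexes over~$\CC$. Characters with values in $\CC^*$ separate the elements of any abelian group. Hence, in each complex used, the boundary of the face of the conclusion is an integer combination of the boundaries of the other faces. The proof is therefore valid over every infinite field. So the theorem holds over every field, and Theorem~\ref{th:cases} applies.
\end{proof}

\end{document}
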